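\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fz}{\mathfrak z}
\newcommand{\om}{\Omega}
\newcommand{\e}{\varepsilon}
\newcommand{\head}[1]{\medskip\noindent{\bf #1.}\ }
\newcommand{\pf}{\smallskip\noindent{\it Proof.}\ }
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}

\begin{center}
{\large\bf Central Extensions of the Graded Contractions\\
of the Orthogonal Lie Algebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We find the central extensions of every $\Z_2^{N}$-graded contraction of
$so(N+1)$, continuous or not, and give a basis and a dimension formula for
$H^2(\g,\R)$. This removes the restriction to the Cayley--Klein family from a
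theorem of de Azc\'arraga, Herranz, P\'erez Bueno and Santander. For even $N$
the result covers every grading of $so(N+1)$ by an Abelian group. For the
continuous contractions we also obtain $H^2(\g,M)$ for all finite-dimensional
irreducible modules $M$, and the extensions of the contracted groups by $U(1)$.
In degree three, and for another grading with $N$ odd, the corresponding problem
is shown to contain the first cohomology of an arbitrary finite two-dimensional
complex.
\end{abstract}

\section{Introduction}

The subject of this paper is the second cohomology of the Lie algebras obtained
from $so(N+1)$ by graded contraction \cite{MP,MoP} with respect to its fine
$\Z_2^N$-grading. They range from the algebras $so(p,q)$ to the Abelian one. They
include all the kinematical algebras of Bacry and L\'evy-Leblond \cite{BL}, the
free two-step nilpotent algebras and, up to an Abelian summand, the nilpotent
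algebra of any finite partially ordered set.

The group $H^2(\g,\R)$ controls the projective representations of a symmetry
algebra \cite{Bar}. It vanishes for semisimple algebras, and one wants to know
which central charges a given contraction creates. De Azc\'arraga, Herranz,
P\'erez Bueno and Santander \cite[Theorem 4.1]{AHPS} answered this for the
$N$-parameter Cayley--Klein (CK) family. They mentioned the general graded
contractions as a possible continuation, but did not treat them. Later work dealt
with the unitary and quaternionic CK families \cite{HPS,HS2}, and with individual
kinematical algebras, for which central, non-central and higher extensions have
been computed \cite{FOF,BG,Kim}. We know of no determination of $H^2$ for the
whole class of graded contractions, or for the continuous ones described by
Herranz and Santander \cite{HS}.

Here we impose nothing on the contraction parameters except the Jacobi identity.
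The continuous contractions turn out to correspond to pseudometrics on $N+1$
points, and the CK algebras to points on a line. Several features of the general
answer are absent from the CK family. A perfect contraction may have non-trivial
central extensions. A non-trivial charge attached to three indices need not be a
limit of coboundaries. For non-continuous contractions, $\dim H^2$ may depend on
the values of the parameters and not only on which of them vanish.

Our starting point, the sorting of the Jacobi identities by the number of
distinct indices, is taken from \cite{AHPS}. The solution given there uses the
linear order of the indices. We replace that order by a betweenness relation read
off from the parameters.

The plan is the following. Sec.~2 introduces the algebras, and sec.~3 solves the
cocycle equations. The main result, Theorem 4.1, opens sec.~4, where it is
followed by the theorems on irreducible coefficients and on groups. Sec.~5
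contains examples, including two that show where a formula of our kind must stop.
Some final comments are made in sec.~6.

\section{The graded contractions of $so(N+1)$}

Let $N\ge2$. Indices run over $0,\dots,N$, and different letters in one
subscript denote different indices. We write the generators as
$\om_{ab}=-\om_{ba}$. Each spans one component of the $\Z_2^N$-grading. A graded
contraction $\g=\g_\e$ therefore has the brackets
\begin{equation}
[\om_{ab},\om_{bc}]=-\e_{abc}\,\om_{ac},\qquad [\om_{ab},\om_{cd}]=0,\qquad
\e_{abc}=\e_{cba}\in\R ,
\label{br}
\end{equation}
and $so(N+1)$ is the case $\e\equiv1$.

Regard three distinct generators as three edges of a graph. If they form a
triangle, a star or a disconnected graph, each term of their Jacobi identity
vanishes. If they form a path $a,b,c,d$, the identity reads
\begin{equation}
\e_{abc}\,\e_{acd}=\e_{abd}\,\e_{bcd}.
\label{jac}
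\end{equation}
We shall consider {\it all} solutions of (\ref{jac}). The CK algebras are the
solutions
\begin{equation}
\e_{abc}=1,\qquad \e_{bac}=\omega_{a+1}\cdots\omega_b,\qquad
\e_{acb}=\omega_{b+1}\cdots\omega_c\qquad(a<b<c).
\label{ck}
\end{equation}
For even $N$, fixing the grading is no restriction.

\head{Proposition 2.1}
{\it Let $N$ be even. Every graded contraction of the compact algebra $so(N+1)$,
for any grading by an Abelian group, is isomorphic to some $\g_\e$.}

\pf We may assume that the degrees which occur generate the group. The Killing
form is definite and pairs degree $\gamma$ only with degree $-\gamma$, so
$2\gamma=0$ for each such degree. The components are thus the joint eigenspaces
of commuting involutive automorphisms. For even $N$ the automorphism group is
$SO(N+1)$, and commuting involutions in it are diagonal in a common orthonormal
basis. In that basis every $\om_{ab}$ is homogeneous, so a graded contraction has
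the form (\ref{br}). \qed

Define the {\it interval} between $a$ and $b$ by
\[
I(a,b)=\{c:\ \e_{acb}\ne0\}.
\]
By (\ref{jac}), these sets obey Menger's transitivity law for betweenness
\cite{Men}. A pair $ab$ is {\it primitive} if $I(a,b)=\emptyset$, that is, if
$\om_{ab}\notin[\g,\g]$. We put $\iota_{ab}=0$ for a primitive pair and
$\iota_{ab}=1$ otherwise. We shall use repeatedly that
\begin{equation}
I(b,d)=\{a\}\quad\Longrightarrow\quad
I(a,b)\subset\{d\},\quad I(a,d)\subset\{b\}.
\label{short}
\end{equation}
Indeed, if $e\in I(a,b)$ and $e\ne d$, then
$\e_{bed}\e_{ead}=\e_{bea}\e_{bad}\ne0$, which puts $e$ in $I(b,d)$. The second
inclusion is symmetric.

A solution is {\it continuous} if it is a limit of solutions with no zero entry.
For a symmetric function $\rho$ of two indices put
\[
\Delta_{abc}(\rho)=\rho(a,b)+\rho(b,c)-\rho(a,c).
\]
The next statement makes explicit, for our grading, Weimar-Woods' identification
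of continuous graded contractions with generalised In\"on\"u--Wigner
contractions \cite{WW}; see also \cite{HS}.

\head{Proposition 2.2}
{\it Up to a rescaling of the generators, the continuous solutions are exactly
\begin{equation}
\e_{abc}=\begin{cases}g_b&\text{if }\Delta_{abc}(\rho)=0,\\
0&\text{otherwise,}\end{cases}
\label{met}
\end{equation}
where $g_b=\pm1$ and $\rho$ is a pseudometric on $\{0,\dots,N\}$.}

\pf Rescaling $\om_{ab}$ by $r_{ab}=r_{ba}$ multiplies $\e_{abc}$ by
$r_{ab}r_{bc}/r_{ac}$. A solution without zeros can thus be brought to
$\e_{a0b}=1$. Equation (\ref{jac}) for the path $a,0,c,d$ then gives
$\e_{acd}=\e_{0cd}$, and by symmetry this also equals $\e_{0ca}$. So each
parameter is a number $g_c$ depending only on its middle index. Rescaling by
$|g_ag_b|^{-1/2}$ makes these numbers $\pm1$.

After passing to a subsequence and changing signs of generators, a convergent
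sequence of such solutions is therefore $g_b\exp(-\Delta_{abc}(\rho_m))$, with
fixed signs and real symmetric $\rho_m$. The numbers $\Delta_{abc}(\rho_m)$
converge on the support $S$ of the limit, and tend to $+\infty$ off it. Write
$\rho_m=\rho'_m+\rho''_m$, with $\rho''_m$ in the common kernel of the forms
$\Delta_s$, $s\in S$, and $\rho'_m$ in a fixed complement. Then $\rho'_m$
converges. For large $m$, $\rho=\rho_m''$ has $\Delta_{abc}(\rho)\ge0$, with
equality exactly on $S$. It is a pseudometric because
$2\rho(a,b)=\Delta_{abc}+\Delta_{bac}$. Rescaling by $\exp(\lim\rho'_m)$ gives
(\ref{met}). Conversely, (\ref{met}) is the limit of
$g_bt^{\Delta_{abc}(\rho)}$ as $t\to0^+$. \qed

For a solution (\ref{met}), the classes $B_i$ of indices at mutual distance zero
will be called {\it blocks}, and $n_i=|B_i|$. They are the points of a metric
space $X$. Let $V_i$ be the space with basis $B_i$ and quadratic form
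$\mathrm{diag}(g_a)$, of signature $(p_i,q_i)$. Then
\begin{equation}
\g=\fl\ltimes\fu,\qquad \fl=\bigoplus_i so(p_i,q_i),\qquad
\fu=\bigoplus_{i<j}V_i\otimes V_j .
\label{levi}
\end{equation}
The ideal $\fu$ is positively graded by $\rho$, hence nilpotent. For the CK
algebras $X$ is a subset of a line, with a gap between $a-1$ and $a$ exactly when
$\omega_a=0$.

\section{Central extensions of the graded contractions}

In this section $\e$ is an arbitrary solution of (\ref{jac}). A central extension
adds a term $\alpha(Y,Y')\,\Xi$ to each bracket $[Y,Y']$, where $\Xi$ is central
and $\alpha$ is a two-cocycle. We abbreviate $\alpha(\om_{ab},\om_{cd})$ to
$\alpha_{ab,cd}$.

\subsection{The cocycle equations}

There are {\it three-index} coefficients $x^{ab}_c=\alpha_{ac,cb}=-x^{ba}_c$ and
{\it four-index} coefficients $\alpha_{ab,cd}$. The first kind comprises types I
and II of \cite{AHPS}, and the second is type III. The cocycle condition is empty
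for a triangle and for three disjoint edges. A path, a star, and a path of length
two with a separate edge give, respectively,
\begin{gather}
\e_{acd}\,x^{ab}_d=\e_{cdb}\,x^{ab}_c,\label{path}\\
S_a:=\e_{cad}\,\alpha_{ab,cd}+\e_{bad}\,\alpha_{ac,db}
+\e_{bac}\,\alpha_{ad,bc}=0,\label{star}\\
\e_{ced}\,\alpha_{ab,cd}=0\qquad(e\ne a,b,c,d).\label{out}
\end{gather}
There are no other graphs with three edges. The problem therefore splits into one
independent system (\ref{path}) for each pair $ab$, and one system
(\ref{star}), (\ref{out}) for each set of four indices.

\subsection{The three-index coefficients}

We record the system for $ab$ in a gain graph \cite{Zas}, denoted $\Gamma_{ab}$.
Its vertices are the $N-1$ indices other than $a$ and $b$. For each ordered pair
$(c,d)$ of distinct vertices:
\begin{itemize}
\item if $\e_{acd}$ and $\e_{cdb}$ are both non-zero, draw an arrow $c\to d$ with
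gain $\e_{cdb}/\e_{acd}$;
\item if only $\e_{acd}$ is non-zero, mark $d$;
\item if only $\e_{cdb}$ is non-zero, mark $c$.
\end{itemize}
The gain of a walk is the product of the gains of its arrows, an arrow traversed
backwards contributing the inverse. A connected component is {\it free} if it has
no marked vertex and all its closed walks have gain $1$. Let $\kappa_{ab}$ be the
number of free components. In a free component $C$ choose a base vertex. Let
$x^C_c$ be the gain of any walk from it to $c\in C$, and put $x_c^C=0$ for
$c\notin C$.

\head{Proposition 3.1}
{\it The vectors $x^C$, with $C$ a free component of $\Gamma_{ab}$, are a basis of
the solutions of (\ref{path}). The interval $I(a,b)$ is a union of free
components.}

\pf The equations say that $x$ vanishes at the marked vertices and is multiplied
by the gain along each arrow. So on each component a solution is determined by
one value, and that value can be non-zero exactly when the component is free. In
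particular the support of a solution is a union of free components. By
(\ref{jac}), $x_c=\e_{acb}$ is a solution, and its support is $I(a,b)$. \qed

\subsection{The four-index coefficients}

Fix a set $Q$ of four indices. A {\it fork} on $Q$, with centre $a$, is a
labelling $Q=\{a,b,c,d\}$ such that
\begin{equation}
I(b,d)=I(c,d)=\{a\}.
\label{fork}
\end{equation}
The fork is {\it resonant} if
\begin{equation}
\e_{bad}\,\e_{bda}=\e_{cad}\,\e_{cda}.
\label{res}
\end{equation}
This means that $(\mathrm{ad}\,\om_{ad})^2$ has the same eigenvalue on
$\om_{ab}$ and on $\om_{ac}$. We call $Q$ a {\it tripod} if it has a fork for
which also $I(b,c)=\{a\}$.

There is one coefficient for each of the three splittings of $Q$ into two pairs.
Given a labelling, we write them as
\[
y_b=\alpha_{ab,cd},\qquad y_c=\alpha_{ac,db},\qquad y_d=\alpha_{ad,bc}.
\]
If both pairs of a splitting are primitive, its coefficient occurs in no equation
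and is arbitrary. A solution is {\it reduced} if all such coefficients are zero.

\head{Proposition 3.2}
{\it The reduced solutions on $Q$ are as follows.
\begin{itemize}
\item If $Q$ is a tripod, they form a plane, with basis
\begin{equation}
(y_b,y_c,y_d)=(\e_{bad},-\e_{cad},0),\quad(\e_{bac},0,-\e_{cad}).
\label{sol}
\end{equation}
\item If $Q$ is not a tripod but has a resonant fork, they are the multiples of
the first vector in (\ref{sol}).
\item In all other cases the only reduced solution is zero.
\end{itemize}}

\pf For any labelling, the four star expressions are
\begin{align*}
S_a&=\phantom{-}\e_{cad}y_b+\e_{bad}y_c+\e_{bac}y_d,&
S_b&=-\e_{cbd}y_b+\e_{abc}y_c+\e_{abd}y_d,\\
S_c&=\phantom{-}\e_{acb}y_b-\e_{bcd}y_c+\e_{acd}y_d,&
S_d&=\phantom{-}\e_{adb}y_b+\e_{adc}y_c-\e_{bdc}y_d.
\end{align*}
By (\ref{jac}) for the paths $c,b,a,d$ and $c,a,b,d$,
\begin{equation}
\e_{cbd}S_a-\e_{cad}S_b=2\,\e_{cad}\,\e_{cbd}\,y_b .
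\label{two}
\end{equation}
Together with (\ref{out}), this shows that every solution satisfies
\begin{equation}
\alpha_{ab,cd}\ne0\quad\Longrightarrow\quad
I(c,d)\ \text{is one of}\ \emptyset,\ \{a\},\ \{b\}.
\label{one}
\end{equation}

Suppose that there is a non-zero reduced solution. By (\ref{one}) we can label
$Q$ so that $y_b\ne0$ and $I(c,d)=\{a\}$. Then $S_a$ has a second non-zero term.
Exchanging $c$ and $d$ if necessary, it is $\e_{bad}y_c$, and (\ref{one}) gives
$I(b,d)=\{a\}$. So $Q$ has a fork.

Now fix any fork on $Q$. By (\ref{short}), $I(a,b)$ and $I(a,c)$ are contained in
$\{d\}$, and $I(a,d)\subset\{b\}\cap\{c\}=\emptyset$. Hence $S_b$ and $S_c$ vanish
identically, and (\ref{out}) imposes nothing on $y_b$ or $y_c$.

If $I(b,c)=\{a\}$, then (\ref{short}) also makes $ab$ and $ac$ primitive. The only
equation left is $S_a=0$, which gives (\ref{sol}).

Suppose instead that $I(b,c)\ne\{a\}$. This interval is not $\{d\}$ either, since
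that would force $I(b,d)\subset\{c\}$. If it is empty, $y_d=0$ because the solution
is reduced. Otherwise $y_d=0$ by (\ref{one}). The remaining equations are
\[
\e_{cad}y_b+\e_{bad}y_c=0,\qquad \e_{adb}y_b+\e_{adc}y_c=0 .
\]
The first has non-zero coefficients, and the determinant vanishes exactly when
(\ref{res}) holds. \qed

\subsection{Two-coboundaries}

A coboundary has the form $\alpha(Y,Y')=\mu([Y,Y'])$. Its four-index coefficients
vanish, and
\begin{equation}
x^{ab}_c=-\mu(\om_{ab})\,\e_{acb}.
\label{cob}
\end{equation}
For a primitive pair this is zero. For any other pair it describes one line in the
solution space of (\ref{path}). That line has a non-zero coordinate along every
$x^C$ with $C\subset I(a,b)$, so it can be used to remove any one of them.

\section{The second cohomology groups of the graded contractions}

\subsection{The central extensions and the dimension of $H^2$}

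Propositions 3.1 and 3.2, with (\ref{cob}), prove the main theorem.

\head{Theorem 4.1}
{\it Let $\e$ be any solution of (\ref{jac}). The following cocycles, in which
all coefficients not mentioned are zero, represent a basis of $H^2(\g_\e,\R)$.
\begin{itemize}
\item For each pair $a<b$ and each free component $C$ of $\Gamma_{ab}$,
\[
[\om_{ac},\om_{cb}]=-\e_{acb}\,\om_{ab}+x^C_c\,\Xi\qquad(c\in C).
\]
When $ab$ is not primitive, one component contained in $I(a,b)$ is left out.
\item For each set of two disjoint primitive pairs,
$[\om_{ab},\om_{cd}]=\Xi$.
\item For each set of four indices which has a resonant fork and is not a tripod,
one such fork being chosen,
\[
[\om_{ab},\om_{cd}]=\e_{bad}\,\Xi,\qquad[\om_{ac},\om_{bd}]=\e_{cad}\,\Xi .
\]
\item For each tripod, the two cocycles (\ref{sol}).
\end{itemize}
If $N_P$, $N_F$ and $N_T$ count the sets in the last three items, then
\begin{equation}
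\dim H^2(\g_\e,\R)=\sum_{a<b}(\kappa_{ab}-\iota_{ab})+N_P+N_F+2N_T .
\label{dim}
\end{equation}}

By Proposition 2.1, for even $N$ this settles all graded contractions of
$so(N+1)$, whatever the Abelian grading group. The proof is valid over any field
of characteristic different from $2$, a restriction used only in (\ref{two}).
Since the pair $ad$ of a fork is primitive, a perfect algebra $\g_\e$ has
$N_P=N_F=N_T=0$.

For a continuous contraction (\ref{met}), the conditions on the values of $\e$
hold automatically. The gain of $c\to d$ is $g_d/g_c$, so closed walks have gain
$1$. Both sides of (\ref{res}) equal $g_ag_d$ if $\rho(a,d)=0$, and vanish
otherwise. Thus (\ref{dim}) depends only on which triangle inequalities of $\rho$
are equalities.

In this case the graphs have a geometric meaning. Think of the vertex $c$ as the
broken line $a,c,b$, and allow its corner to slide to a point $d\ne a,b$ of one of
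its two legs. The length never increases. The arrows are the slides that preserve
it, and $c$ is marked when some slide shortens it. So $\kappa_{ab}$ counts, up to
sliding, the broken lines from $a$ to $b$ that no sequence of slides can shorten.
Closely related moves occur in the second magnitude homology of a metric space
\cite{LS,KY}.

Moreover, {\it a pair or a set of four indices $S$ contributes to (\ref{dim}) only
if it is a union of blocks}. To see this, take all $g_b=1$. For $c,c'$ in one
block, the inner automorphism $\exp(\pi\,\mathrm{ad}\,\om_{cc'})$ multiplies the
coefficients attached to $S$ by $(-1)^{|S\cap\{c,c'\}|}$, and it acts trivially
on cohomology.

\subsection{Extensions with an irreducible kernel}

Let $\g=\fl\ltimes\fu$ be a continuous contraction. Up to an Abelian summand,
$\fu$ is itself a graded contraction, though in general not of CK type. This lets
us find the non-central extensions as well.

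Apply the notions of secs.~2 and 3 to the metric space $X$ of blocks, with all
signs $+1$. For two blocks $i,j$, consider the following sets of blocks $k\ne i,j$:
\begin{align*}
C_{ij}&=\{k:\ ik\text{ and }kj\text{ are primitive}\},\\
E_{ij}&=\{k:\ I(k,j)=\{i\},\ n_i=1\}\cup\{k:\ I(i,k)=\{j\},\ n_j=1\},\\
F_{ij}&=\{k:\ i\in I(k,j),\ n_i>1\}\cup\{k:\ j\in I(i,k),\ n_j>1\}.
\end{align*}
Let $\kappa'_{ij}$ be the number of free components of $\Gamma_{ij}$ that do not
meet $F_{ij}$. Writing $S^2_0$ for the traceless symmetric square, put
\[
W_{ij}=\R^{\kappa'_{ij}-\iota_{ij}}
\oplus\bigoplus_{k\in C_{ij}}\bigl(S^2_0V_k\oplus\Lambda^2V_k\bigr)
\oplus\bigoplus_{k\in E_{ij}}S^2_0V_k .
\]
For a set $Q$ of four blocks, define $m_Q$ as follows. Count the splittings of $Q$
into two primitive pairs. If $Q$ has a fork whose centre is a block of size one,
add $2$ when $Q$ is a tripod and $1$ when it is not. Finally, let $\fz$ be the
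centre of $\fl$; it has one generator for each block of size two.

\head{Theorem 4.2}
{\it As $\fl$-modules,
$H^1(\fu)=\bigoplus_{ij\ \mathrm{primitive}}V_i\otimes V_j$ and
\begin{equation}
\begin{split}
H^2(\fu)={}&\bigoplus_{ij\ \mathrm{primitive}}\Lambda^2(V_i\otimes V_j)
\ \oplus\ \bigoplus_{i<j}V_i\otimes V_j\otimes W_{ij}\\
&\oplus\ \bigoplus_{Q=\{i,j,k,l\}}
(V_i\otimes V_j\otimes V_k\otimes V_l)^{\oplus m_Q}.
\end{split}
\label{h2u}
\end{equation}
Let $M$ be a finite-dimensional irreducible $\g$-module. If $\fu$ acts
non-trivially on $M$, then $H^2(\g,M)=0$. Otherwise
\begin{equation}
H^2(\g,M)\cong\bigl(H^2(\fu)\otimes M\bigr)^{\fl}\ \oplus\
\fz^*\otimes\bigl(H^1(\fu)\otimes M\bigr)^{\fl}\ \oplus\
\Lambda^2\fz^*\otimes M^{\fl}.
\label{hs}
\end{equation}}

\pf We identify each $V_i$ with its dual. The formula for
$H^1(\fu)=(\fu/[\fu,\fu])^*$ is immediate. Put $\e'_{abc}=\e_{abc}$ when $a,b,c$ lie
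in three different blocks, and $\e'_{abc}=0$ otherwise. Then $\g_{\e'}$ is the
direct sum of $\fu$ and an Abelian algebra. The cocycles of $\fu$ are those of
$\g_{\e'}$ that vanish when one argument has both indices in the same block. Write
$I'$ for the intervals of $\e'$. We sort the coefficients by the number of blocks
they involve.

{\it Two blocks $i,j$.} If $ij$ is primitive, these coefficients occur in no
equation. Otherwise choose an index $e$ in a block between $i$ and $j$. For
$a,a'\in B_i$ and $b,b'\in B_j$, equation (\ref{out}) gives $\alpha_{ab,a'b'}=0$.
The path $b,e,a,b'$ gives $\alpha_{ba,ab'}=0$, because $\e'_{bea}\ne0$ and
$\e'_{eab'}=0$. The same holds with $i$ and $j$ exchanged. This yields the first
sum in (\ref{h2u}).

{\it Four blocks.} We have $I'(b,d)=\{a\}$ exactly when $\{a\}$ is a block and is
the only one between the blocks of $b$ and $d$. For $\e'$ both sides of (\ref{res})
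vanish, and the vectors (\ref{sol}) that occur are $\pm(1,-1,0)$ and
$\pm(1,0,-1)$. By Proposition 3.2, the solution space has dimension $m_Q$ and is
the same for every choice of indices in the four blocks. This yields the third sum.

{\it Three blocks.} Fix $a\in B_i$ and $b\in B_j$. For each other block $k$ consider
the matrix $A^k_{cc'}=\alpha(\om_{ac},\om_{c'b})$, where $c,c'\in B_k$ may coincide.
The equations do not mix different pairs $a,b$.

For $c\ne c'$ apply Proposition 3.2 to $\{a,b,c,c'\}$. The centre of a fork must be
a block by itself, and $I'(c,c')$ is empty. So there is a fork exactly when
$k\in E_{ij}$, and there is never a tripod. Hence the off-diagonal part of $A^k$ is
arbitrary for $k\in C_{ij}$, arbitrary symmetric for $k\in E_{ij}$, and zero
otherwise.

The diagonal entries $x_c$ obey (\ref{path}). For $k\in C_{ij}\cup E_{ij}$ they occur
in no equation. For any other $k$ there is an index $d\ne a,b$ in
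$I'(a,c)\cup I'(c,b)$, the same for all $c\in B_k$. The corresponding equation shows
that $g_cx_c$ does not depend on $c\in B_k$. So $A^k$ is then a multiple of the
invariant form of $V_k$.

It remains to constrain the normalised traces
$\xi_k=n_k^{-1}\sum_{c\in B_k}g_cx_c$. The equations (\ref{path}) with $c,d$ outside
$B_i\cup B_j$ become those of the graph $\Gamma_{ij}$ for the $\xi_k$. The equations
involving a second index of $B_i$ or $B_j$ say that $\xi_k=0$ for $k\in F_{ij}$. This
leaves $\kappa'_{ij}$ parameters, of which the coboundaries remove $\iota_{ij}$. We
obtain the second sum, and (\ref{h2u}) is proved.

The last step is standard. If $\fu$ acts non-trivially, the submodule $M^{\fu}$ is
zero. A nilpotent Lie algebra has no cohomology in a finite-dimensional module
without invariants \cite{Dix}. So $H^*(\g,M)=0$ by the Hochschild--Serre spectral
sequence \cite{HoS}.

If $\fu$ acts trivially, the cochain complex of $\g$ is the total complex of
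$C^*(\fl,C^*(\fu,M))$, and $C^*(\fu,M)$ is a semisimple $\fl$-module. A reductive
algebra has no cohomology in a non-trivial finite-dimensional irreducible module
\cite{HoS}. Therefore
$H^*(\g,M)=H^*(\fl)\otimes(H^*(\fu)\otimes M)^{\fl}$. Since $H^1(\fl)=\fz^*$ and
$H^2(\fl)=\Lambda^2\fz^*$, this gives (\ref{hs}). \qed

\subsection{Central extensions of the contracted groups}

To a continuous contraction we attach the group
\[
G=L\ltimes U,\qquad L=\prod_iSO_0(p_i,q_i),
\]
where $U$ is simply connected with Lie algebra $\fu$. In the CK case this is the
group generated by the vector representation. Let $H^2(G,U(1))$ be the group of
classes of central Lie group extensions of $G$ by $U(1)$; for its general relation
with $H^2(\g,\R)$ see \cite{Bar,TW}.

Call a pair {\it compact} if it is a block of size two with a definite form. A
block of size two is primitive, and is disjoint from every other primitive pair.
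It was observed in \cite[sec.~5.2]{AHPS} that a compact generator obstructs certain
four-index charges of the CK algebras. We show that this is the only obstruction,
for all continuous contractions.

\head{Theorem 4.3}
{\it A class $[\alpha]\in H^2(\g,\R)$ comes from an extension of $G$ if and only if
$\alpha_{ab,cd}=0$ whenever $ab$ is compact and $cd$ is another primitive pair. If
there are $\nu$ primitive pairs, $s$ of them compact, there is an exact sequence
\[
0\to\bigoplus_{n_i\ge3}\mathrm{Hom}\bigl(\pi_1SO_0(p_i,q_i),U(1)\bigr)
\to H^2(G,U(1))\to\R^h\to0,
\]
where $h=\dim H^2(\g,\R)-\binom\nu2+\binom{\nu-s}2$.}

\pf In an extension of $G$ the adjoint action factors through $G$. If $ab$ is
compact, $\exp(2\pi\om_{ab})=1$ in $G$, while $\exp(2\pi\,\mathrm{ad}\,\om_{ab})$
sends $\om_{cd}$ to $\om_{cd}+2\pi\alpha_{ab,cd}\Xi$. This proves necessity, as in
\cite{AHPS}.

Let $\theta^{ab}$ be the dual basis. By (\ref{hs}) with $M=\R$, each class is the sum
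of two terms. The first is an $\fl$-invariant cocycle of $\fu$, extended by zero. The
second is a combination of forms $\theta^{ab}\wedge\theta^{cd}$, where $ab$ is a block
of size two and $cd$ is another primitive pair.

The first term defines a simply connected central extension $\bar U$ of $U$ by $\R$,
on which $L$ acts. It is integrated by $L\ltimes(\bar U/2\pi\Z)$. Under the condition
of the theorem, the second term involves no compact pair. Then $\theta^{ab}$ and
$\theta^{cd}$ integrate to homomorphisms $\phi,\psi:G\to\R$, and the group cocycle
$\exp(i\lambda\phi(g)\psi(g'))$ integrates $\lambda\,\theta^{ab}\wedge\theta^{cd}$.
This proves sufficiency. The $\binom\nu2-\binom{\nu-s}2$ conditions are independent,
which gives $h$.

An extension that splits at the level of Lie algebras is
$(\tilde G\times U(1))/\pi_1G$, where $\tilde G$ is the universal cover and $\pi_1G$
is embedded by means of a character $\chi$. Every $\chi$ occurs, and the extension is
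trivial exactly when $\chi$ extends to $\tilde G$. Now
$\pi_1G=\prod_i\pi_1SO_0(p_i,q_i)$. Characters of $\tilde G$ are trivial on the
semisimple factors, which are those with $n_i\ge3$, and arbitrary on the factors
covering $SO(2)$. This identifies the kernel. \qed

\section{Examples}

\subsection{Trees and the CK family}

Let the blocks be the vertices of a tree with its path metric. The primitive pairs
are the blocks of size two and the pairs of adjacent blocks of size one. For a
primitive pair $ab$, let $v_{ab}$ be the number of other blocks adjacent to it. Each
of these blocks is a free component of $\Gamma_{ab}$, and all more distant indices
are marked. If $\{a\}$ and $\{b\}$ are non-adjacent blocks, then $I(a,b)$ is connected
and every other vertex is marked, so the pair contributes nothing.

A fork consists either of a block of size two with two neighbours of size one, or
of a block of size one with three such neighbours. The latter is a tripod. If block
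$i$ has $s_i$ neighbours of size one, (\ref{dim}) becomes
\begin{equation}
\dim H^2(\g,\R)=\sum_{ab\ \mathrm{primitive}}v_{ab}+N_P
+\sum_{n_i=2}\binom{s_i}2+2\sum_{n_i=1}\binom{s_i}3 .
\label{tree}
\end{equation}

When the tree is a path we recover \cite[Theorem 4.1]{AHPS}. For instance,
$\omega=(0,1,0,0)$ has blocks of sizes $1,2,1,1$, and (\ref{tree}) gives
$3+1+1=5$. A star with $N$ leaves and all $n_i=1$ is the free two-step nilpotent
algebra. There we find the expected value $N(N-1)+2\binom N3=(N^3-N)/3$.

For the Galilei algebra in $D$ space dimensions the blocks have sizes $1,1,D$.
Formula (\ref{h2u}) gives $H^2(\fu)=\Lambda^2V\oplus S_0^2V\oplus\R\oplus V$ with
$V=\R^D$. For $D=3$ these are the twelve extensions found in \cite{BG}.

\subsection{Contractions of $so(4)$}

Table I applies (\ref{dim}) to the path metrics of the six connected graphs on four
vertices. Only the first of these six algebras is a CK algebra.

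\begin{center}
\begin{tabular}{|l|c|c|c|c|c|}
\hline
Graph&$\sum(\kappa_{ab}-\iota_{ab})$&$N_P$&$N_F$&$N_T$&$\dim H^2$\\
\hline
path&4&1&0&0&5\\
star&6&0&0&1&8\\
square&6&2&0&0&8\\
triangle with a pendant edge&7&1&1&0&9\\
square with one diagonal&7&2&0&0&9\\
complete graph&12&3&0&0&15\\
\hline
\end{tabular}

\smallskip
{\bf Table I}. Central extensions of some nilpotent contractions of $so(4)$.
\end{center}

For an example with a modulus, take
\[
\e_{012}=\e_{013}=1,\qquad\e_{102}=\lambda,\qquad\e_{103}=\mu,\qquad
\lambda\mu\ne0,
\]
and all other independent parameters zero. Both sides of (\ref{jac}) always vanish.
The primitive pairs are $01$ and $23$, so $N_P=1$, and $\kappa_{01}=2$. The system
for $23$ is $x_0=\lambda x_1=\mu x_1$, and the non-primitive pairs contribute
nothing. There is a fork, resonant exactly when $\lambda=\mu$. Hence
\[
\dim H^2=3\quad(\lambda\ne\mu),\qquad\dim H^2=5\quad(\lambda=\mu).
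\]
The case $\lambda=\mu=1$ is the static algebra in $2+1$ dimensions. For
$\lambda\ne\mu$ the contraction is not continuous, since (\ref{res}) fails.

\subsection{A perfect algebra with a central charge}

By (\ref{tree}), a perfect CK algebra has $H^2=0$. Now place blocks
$\{a\},B,\{b\},B'$, in this order, at the vertices of a cycle of length four, with
$|B|,|B'|\ge3$. No pair is primitive, so the algebra is perfect. The only pair that
is a union of blocks is $ab$, and $\Gamma_{ab}$ has the two free components $B$ and
$B'$. Thus $H^2(\g,\R)=\R$.

In the CK family the non-trivial three-index charges are pseudoextensions, that is,
limits of coboundaries \cite{AHPS}. The present charge is not such a limit for any
sequence of solutions tending to $\e$. Indeed $I(a,b)\ne\emptyset$, so if the
coboundaries (\ref{cob}) converge then so does $\mu(\om_{ab})$, and the $ab$-part of
the limit is again a coboundary.

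\subsection{Degree three and other gradings}

One would like a formula such as (\ref{dim}) in every degree, and for every grading
when $N$ is odd. When $\e$ takes only the values $0$ and $1$, the count (\ref{dim})
is the same over all fields of characteristic different from $2$. The following
proposition shows that neither extension admits a count with this property. Its
first part uses Hozo's embedding of poset homology in Lie algebra homology
\cite{Hozo}.

\head{Proposition 5.1}
{\it Let $K$ be a finite connected simplicial complex of dimension two.

(i) For some $N$ there is a continuous contraction $\g_\e$ whose $H^3$ has $H^1(K)$
as a direct summand.

(ii) For some $k$ there is a continuous graded contraction of $so(2k)$, for a
different grading, whose $H^2$ has as a direct summand the space of simplicial
one-cocycles of the barycentric subdivision $K'$. Its dimension is
$\dim H^1(K)+k-1$.

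Both constructions are defined over $\Z$. Consequently, for every prime $p$ there are
examples of both kinds in which the dimension over $\mathbb F_p$ exceeds that over
$\R$.}

\pf (i) Adjoin a least and a greatest element to the poset of non-empty faces of $K$.
Number the elements $0,\dots,N$ compatibly with the order $\prec$. For $a\ne b$ put
\[
\rho(a,b)=\begin{cases}|a-b|&\text{if $a$ and $b$ are comparable,}\\
|a-b|+|a-b|^{-1}&\text{otherwise.}\end{cases}
\]
If $b$ is not numerically between $a$ and $c$, then $\Delta_{abc}\ge1$. If $a<b<c$,
then $\Delta_{abc}\ge0$, with equality exactly when $a\prec b\prec c$. So (\ref{met}),
with all signs $+1$, is the direct sum of an Abelian algebra and the algebra spanned
by the $\om_{ab}$ with $a\prec b$.

Grade the latter by $\deg\om_{ab}=e_b-e_a\in\Z^{N+1}$. Since the order has no cycles,
a set of $q$ generators has total degree $e_N-e_0$ exactly when it forms a chain
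$0\prec a_1\prec\dots\prec a_{q-1}\prec N$. The boundary operator deletes the interior
elements with alternating signs. This part of the complex is thus the augmented
simplicial complex of $K'$, shifted by two. It contributes $\tilde H^{q-2}(K)$ to
$H^q$.

(ii) Let $k$ be the number of vertices of $K'$, and write $\R^{2k}=\R^k\otimes\R^2$.
Grade $so(2k)$ by the conjugations with $\mathrm{diag}(\pm1)\otimes1$,
$1\otimes\sigma_1$ and $1\otimes\sigma_3$, where $\sigma_1,\sigma_3$ are the real Pauli
matrices. For each edge $ab$ of $K'$, the elements $Y_{ab}=\om_{ab}\otimes\sigma_3$ and
$Z_{ab}=\om_{ab}\otimes1$ each span a component. Rescale these by $t^2$ and $t^4$
respectively, rescale all other components by $t^3$, and let $t\to0$. The only brackets
that survive are $[Y_{ab},Y_{bc}]=-Z_{ac}$, for the triangles $abc$ of $K'$.

The $Y$'s and $Z$'s span a direct summand. On it, the coefficients
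$z_{ab}=\alpha(Y_{ab},Z_{ab})=z_{ba}$ make up one homogeneous component of the
two-cochains, and this component contains no non-zero coboundary. The cocycle condition
is $z_{ab}+z_{bc}+z_{ca}=0$ for every triangle. Orient the edges of $K'$ according to the
dimensions of the corresponding faces, in the cyclic order $0\to1\to2\to0$. Every triangle
becomes a directed cycle, so the condition says that $z$ is a simplicial one-cocycle.

For the last assertion take $K$ with $H_1(K,\Z)=\Z/p$. The summand just found is larger
over $\mathbb F_p$ than over $\R$, and its complement is not smaller. \qed

\section{Concluding remarks}

Theorem 4.1 gives the central extensions of all $\Z_2^N$-graded contractions of
$so(N+1)$. For even $N$ these exhaust the graded contractions of the compact algebra.
For odd $N$ there are further gradings, which we have not solved. By Proposition 5.1, a
uniform answer for them, or for $H^3$, has to take account of the first cohomology of
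arbitrary two-dimensional complexes.

Theorems 4.2 and 4.3 rest on the decomposition (\ref{levi}), and are proved only for
continuous contractions. The other solutions can look quite different. For example, put
$\e_{abc}=1$ when $\{a,b,c\}$ is a line of the Fano plane, and $\e_{abc}=0$ otherwise.
This turns $so(7)$ into the sum of seven copies of $so(3)$. A structure theory for such
solutions would be the next step towards removing the continuity assumption. It would
also be natural to carry the method over to the unitary and quaternionic series, beyond
the CK families of \cite{HPS,HS2}.

\begin{thebibliography}{99}

\bibitem{MP} M. de Montigny and J. Patera, J. Phys. A {\bf 24} (1991) 525.

\bibitem{MoP} R. V. Moody and J. Patera, J. Phys. A {\bf 24} (1991) 2227.

\bibitem{BL} H. Bacry and J.-M. L\'evy-Leblond, {\it Possible kinematics},
J. Math. Phys. {\bf 9} (1968) 1605.

\bibitem{Bar} V. Bargmann, {\it On unitary ray representations of continuous
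groups}, Ann. Math. {\bf 59} (1954) 1.

\bibitem{AHPS} J. A. de Azc\'arraga, F. J. Herranz, J. C. P\'erez Bueno and
M. Santander, {\it Central extensions of the quasi-orthogonal Lie algebras},
arXiv:q-alg/9612021.

\bibitem{HPS} F. J. Herranz, J. C. P\'erez Bueno and M. Santander, {\it Central
extensions of the families of quasi-unitary Lie algebras}, arXiv:physics/9801008.

\bibitem{HS2} F. J. Herranz and M. Santander, {\it The families of orthogonal,
unitary and quaternionic unitary Cayley--Klein algebras and their central
extensions}, arXiv:math-ph/9907021.

\bibitem{FOF} J. Figueroa-O'Farrill, {\it Classification of kinematical Lie
algebras}, arXiv:1711.05676.

\bibitem{BG} S. Bonanos and J. Gomis, {\it A note on the Chevalley--Eilenberg
cohomology for the Galilei and Poincar\'e algebras}, arXiv:0808.2243.

\bibitem{Kim} H. Kim, {\it $L_\infty$-algebraic extensions of non-Lorentzian
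kinematical Lie algebras, gravities, and brane couplings}, arXiv:2512.06942.

\bibitem{HS} F. J. Herranz and M. Santander, {\it The general solution of the real
$\Z_2^{\otimes N}$ graded contractions of $so(N+1)$}, arXiv:hep-th/9601032.

\bibitem{Men} K. Menger, {\it Untersuchungen \"uber allgemeine Metrik},
Math. Ann. {\bf 100} (1928) 75.

\bibitem{WW} E. Weimar-Woods, {\it Contractions of Lie algebras: generalized
In\"on\"u--Wigner contractions versus graded contractions}, J. Math. Phys. {\bf 36}
(1995) 4519.

\bibitem{Zas} T. Zaslavsky, {\it Biased graphs. I. Bias, balance, and gains},
J. Combin. Theory B {\bf 47} (1989) 32.

\bibitem{LS} T. Leinster and M. Shulman, {\it Magnitude homology of enriched
categories and metric spaces}, Algebr. Geom. Topol. {\bf 21} (2021) 2175.

\bibitem{KY} R. Kaneta and M. Yoshinaga, {\it Magnitude homology of metric spaces and
order complexes}, Bull. London Math. Soc. {\bf 53} (2021) 893.

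\bibitem{Dix} J. Dixmier, {\it Cohomologie des alg\`ebres de Lie nilpotentes},
Acta Sci. Math. (Szeged) {\bf 16} (1955) 246.

\bibitem{HoS} G. Hochschild and J.-P. Serre, {\it Cohomology of Lie algebras},
Ann. Math. {\bf 57} (1953) 591.

\bibitem{TW} G. M. Tuynman and W. A. J. J. Wiegerinck, {\it Central extensions and
physics}, J. Geom. Phys. {\bf 4} (1987) 207.

\bibitem{Hozo} I. Hozo, {\it Inclusion of poset homology into Lie algebra homology},
J. Pure Appl. Algebra {\bf 111} (1996) 169.

\end{thebibliography}

\end{document}
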